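\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\underline{e}}
\newcommand{\hd}{\overline{e}}

\begin{document}

\begin{center}
{\Large A short proof of the integrability criterion\\ for Green functions in Dirichlet environment}

\vspace{.8cm}

\begin{minipage}{14cm}
\footnotesize
We give a short proof of Tournier's characterization of the finite moments of the Green function of a random walk in Dirichlet environment on a finite digraph. Its difficult half is reduced to an inequality valid in every environment, which we obtain by integrating over the level sets of a hitting probability.
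\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Among random walks in random environment, those with independent Dirichlet transition probabilities have a special place. Their annealed law is that of an oriented edge reinforced walk~\cite{ES02}, and since the work of Enriquez and Sabot~\cite{ES06} they have been a source of explicit results in dimension greater than one. These environments are not uniformly elliptic, so a finite set of edges can hold the walk for a very long time.

Tournier~\cite{Tournier} determined the exact strength of this effect. On a finite directed graph, the Green function at a vertex $o$ has a finite moment of order $s$ if and only if the total weight leaving each strongly connected set of edges through $o$ exceeds $s$. He used this to improve the ballisticity criterion of~\cite{ES06}. The same exponent later appeared in the description of the ballistic regime on $\Z^d$, $d\geq3$, by Sabot~\cite{Sabot13}, and on $\Z$ with bounded jumps by Slonim~\cite{Slonim}; see~\cite{ST} for a survey.

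In~\cite{Tournier}, sufficiency is proved by induction on the number of edges. One builds a random set of edges and contracts it, compares the law of the contracted environment with a Dirichlet law, and estimates the tail of a product of independent variables. Bouchet~\cite{Bouchet} adapted this scheme to an accelerated walk, and Poudevigne~\cite{Poudevigne} relies on its lemmas. We know of no other proof for general graphs.

The aim of this note is to replace that argument by the deterministic inequality
$$G^\omega(o,o)^{\beta}\leq\prod_{e}\omega_e^{-\alpha_e},$$
where the $\omega_e$ are the transition probabilities, the $\alpha_e$ are the weights and $\beta$ is Tournier's exponent. Every moment of order $s<\beta$ is then bounded by a single convergent Dirichlet integral. The proof of the inequality takes half a page and uses only the Markov property. There is no induction, no contraction and no comparison of laws.

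Several ingredients come from earlier work. Bounds by products of powers of transition probabilities were used by Sabot~\cite{Sabot11,Sabot13}, by Bouchet, Ram\'irez and Sabot~\cite{BRS}, and by Ram\'irez and Ribeiro~\cite{RR}, with exponents given by flows. Integrating the weight of a cut over the level sets of a function is the discrete co-area argument, familiar from proofs of Cheeger's inequality and of the max-flow min-cut theorem. What we add is the choice of the function: for the probability of escaping from $o$, the maximum principle forces each of these cuts to surround a strongly connected set. For necessity, we keep Tournier's idea of making all the exits from such a set unlikely, and shorten its implementation.

Section~\ref{sec:def} fixes the notation and states the results. Section~\ref{sec:proof} contains the proofs, which use no result from the papers above.

\section{Definitions and statement of the results}\label{sec:def}

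\subsection{Dirichlet distribution}

Let $a=(a_i)_{i\in I}$ be a finite family of positive numbers. The {\bf Dirichlet distribution} $\mathcal D(a)$ is the law on probability vectors $(x_i)_{i\in I}$ with density
$$\frac1{B(a)}\prod_{i\in I}x_i^{a_i-1},\qquad\text{where}\quad B(a)=\frac{\prod_i\Gamma(a_i)}{\Gamma(\sum_i a_i)}$$
(a point mass if $|I|=1$). We need two standard facts, the first of which is read off the density.
\begin{description}
\item[(Moments)] If $\xi_i<a_i$ for all $i$, the mean of $\prod_i x_i^{-\xi_i}$ under $\mathcal D(a)$ is $B(a-\xi)/B(a)<\infty$.
\item[(Gamma representation)] If the variables $W_i$ are independent, with densities $w^{a_i-1}\exp(-w)/\Gamma(a_i)$ on $(0,\infty)$, then $(W_i/\sum_jW_j)_{i\in I}$ has law $\mathcal D(a)$.
\end{description}

\subsection{Definition of the model}

The setting is that of~\cite{Tournier}. Throughout, $G=(V\cup\{\partial\},E)$ is a finite directed graph, with loops and multiple edges allowed. An edge $e$ goes from its tail $\tl$ to its head $\hd$, and paths are always oriented. We assume that no edge starts at the {\bf cemetery}~$\partial$, and that from every vertex there is a path to $\partial$.

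An {\bf environment} is a family $\omega=(\omega_e)_{e\in E}$ of positive numbers such that $\sum_{\tl=x}\omega_e=1$ for all $x\in V$. We fix positive weights $\vec\alpha=(\alpha_e)_{e\in E}$. Under the law $\bP$ of the {\bf Dirichlet environment}, the vectors $(\omega_e)_{\tl=x}$, $x\in V$, are independent with laws $\mathcal D((\alpha_e)_{\tl=x})$. We set $Z(\vec\alpha)=\prod_{x\in V}B((\alpha_e)_{\tl=x})$.

Under $P_{x,\omega}$, the walk $(X_n)_{n\geq0}$ starts at $x$. At each step it follows an edge $e$ leaving its position, chosen with probability $\omega_e$, until it is absorbed at $\partial$. This happens almost surely. For a vertex $y$ and a set $S\subset V$, let
$$H_y=\inf\{n\geq0: X_n=y\},\quad \Ht_y=\inf\{n\geq1:X_n=y\},\quad T_S=\inf\{n\geq0:X_n\notin S\}.$$
For $x,y\in V$, the {\bf Green function} $G^\omega(x,y)$ is the mean number of visits to $y$ under $P_{x,\omega}$. The number of visits to the starting point is geometric, so that
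$$G^\omega(y,y)=\frac1{P_{y,\omega}(H_\partial<\Ht_y)}\qquad\text{and}\qquad G^\omega(x,y)=P_{x,\omega}(H_y<\infty)\,G^\omega(y,y).$$

\subsection{Integrability conditions}

For $A\subset E$, write
$$\underline A=\{\tl: e\in A\},\qquad \partial_EA=\{e\in E\setminus A:\tl\in\underline A\},\qquad \beta_A=\sum_{e\in\partial_EA}\alpha_e.$$
The set $A$ is {\bf strongly connected} if, whenever $x$ and $y$ are endpoints of edges of $A$, some path made of edges of $A$ leads from $x$ to $y$. Fix $o\in V$. We call $A$ a {\bf trap at $o$} if it is strongly connected and $o\in\underline A$, and we set
$$\beta=\min\{\beta_A: A\text{ is a trap at }o\},\qquad\text{with }\min\varnothing=+\infty.$$
The main theorem of~\cite{Tournier} reads as follows.

\begin{thm}[Tournier]\label{thm:main}
Let $s>0$. Then $\bE[G^\omega(o,o)^s]$ is finite if and only if $s<\beta$, that is, if and only if $\beta_A>s$ for all strongly connected $A\subset E$ with $o\in\underline A$.
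\end{thm}

We derive it from two bounds that involve no randomness of the environment.

\begin{prop}\label{prop:det}
Let $A$ be a trap at $o$. In every environment $\omega$,
\begin{equation}\label{eqn:lower}
G^\omega(o,o)\ \geq\ L_A(\omega):=\frac{\prod_{e\in A}\omega_e}{\sum_{e\in\partial_EA}\omega_e}
\end{equation}
and
\begin{equation}\label{eqn:upper}
G^\omega(o,o)^\beta\ \leq\ \prod_{e\in E}\omega_e^{-\alpha_e}.
\end{equation}
\end{prop}

The criterion of~\cite{Tournier} for exit times follows as well.

\begin{coroll}[Tournier]\label{cor:exit}
Suppose that there is a path from any vertex of $V$ to any other, and let $s>0$. Each of the following conditions implies the others:
\begin{enumerate}
\item $\bE[E_{x,\omega}[T_V]^s]<\infty$ for all $x\in V$;
\item $\bE[G^\omega(x,x)^s]<\infty$ for all $x\in V$;
\item $\beta_A>s$ for all non-empty strongly connected $A\subset E$;
\item $\bE[E_{x,\omega}[T_V]^s]<\infty$ for some $x\in V$.
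\end{enumerate}
\end{coroll}

\section{Proof of the main result}\label{sec:proof}

The idea of the upper bound is as follows. Let $h(x)$ be the probability of reaching $\partial$ before $o$ from $x$. Each level $t$ between $1/G^\omega(o,o)$ and $1$ determines a trap inside $\{h<t\}$, so the edges along which $h$ crosses that level weigh at least $\beta$ in total. On a logarithmic scale, these levels fill an interval of length $\ln G^\omega(o,o)$. Since $h$ is harmonic, the levels crossed by a given edge $e$ fill a length of at most $\ln(1/\omega_e)$. Comparing the two gives~\eqref{eqn:upper}.

The edges of a cycle through $o$ form a trap at $o$. Hence, if there is no trap at $o$, then $G^\omega(o,o)=1$ and the theorem holds. We assume from now on that $\beta<\infty$.

\subsection*{First implication (lower bound)}

\begin{proof}[Proof of~\eqref{eqn:lower}]
By strong connectedness, all endpoints of edges of $A$ lie in $\underline A\subset V$. To reach $\partial$, the walk started at $o$ must therefore cross an edge of $\partial_EA$. The mean number of crossings of an edge $e$ is $G^\omega(o,\tl)\,\omega_e$, hence
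$$1\leq\sum_{e\in\partial_EA}G^\omega(o,\tl)\,\omega_e.$$
A crossing of $e\in A$ produces a visit to $\hd$, so $G^\omega(o,\tl)\,\omega_e\leq G^\omega(o,\hd)$. Applying this along a simple path in $A$ from $x\in\underline A$ to $o$, we get $G^\omega(o,x)\leq G^\omega(o,o)/\prod_{e\in A}\omega_e$. Substituting in the sum above gives~\eqref{eqn:lower}.
\end{proof}

Let $A$ be a trap at $o$ with $\beta_A\leq s$. Realize the environment as $\omega_e=W_e/\sum_{\underline f=\tl}W_f$, with independent gamma variables $W_e$ of parameters $\alpha_e$. For $0<\eps\leq1$, consider the event
$$\Er_\eps=\{1\leq W_e\leq2\text{ for all }e\in A\}\cap\{W_e\leq\eps\text{ for all }e\in\partial_EA\}.$$
The substitution $w=\eps u$ in the gamma density gives $\bP(W_e\leq\eps)\geq\eps^{\alpha_e}\bP(W_e\leq1)$. Thus $\bP(\Er_\eps)\geq\eps^{\beta_A}\bP(\Er_1)$, and $\bP(\Er_1)>0$.

Let $m=|E|$. On $\Er_\eps$, the sum $\sum_{\underline f=x}W_f$ lies in $[1,2m]$ for every $x\in\underline A$. Hence $\omega_e\geq1/(2m)$ for $e\in A$ and $\omega_e\leq\eps$ for $e\in\partial_EA$, so that $L_A\geq(2m)^{-m-1}/\eps$. Taking $\eps=(2m)^{-m-1}/t$, we find $c>0$ such that
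\begin{equation}\label{eqn:tail}
\bP(L_A\geq t)\geq c\,t^{-\beta_A}\qquad\text{for all }t\geq1.
\end{equation}
Therefore $\bE[L_A^s]\geq cs\int_1^\infty t^{s-1-\beta_A}dt=\infty$, and $\bE[G^\omega(o,o)^s]=\infty$ by~\eqref{eqn:lower}.

\subsection*{Converse implication (upper bound)}

\begin{proof}[Proof of~\eqref{eqn:upper}]
Let $h(x)=P_{x,\omega}(H_\partial<H_o)$ and $p=P_{o,\omega}(H_\partial<\Ht_o)=1/G^\omega(o,o)$. Note that $h(o)=0$ and $h(\partial)=1$. If $p=1$ there is nothing to prove, so assume $p<1$.

Fix $t\in(p,1)$. Let $S_t$ be the set of vertices that can be reached from $o$ by a path staying in $\{h<t\}$, and let $A_t$ be the set of edges with both endpoints in $S_t$. Then $o\in S_t\subset V$, and
\begin{equation}\label{eqn:out}
h(\hd)\geq t\qquad\text{if }\tl\in S_t\text{ and }\hd\notin S_t.
\end{equation}
By the Markov property, $\sum_{\tl=x}\omega_e h(\hd)$ equals $h(x)$ if $x\in V\setminus\{o\}$, and $p$ if $x=o$. Hence
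\begin{equation}\label{eqn:in}
\sum_{\tl=x}\omega_e\,h(\hd)<t\qquad\text{for all }x\in S_t.
\end{equation}

\emph{The set $A_t$ is a trap at $o$.} By~\eqref{eqn:in}, some edge $e$ leaving $o$ has $h(\hd)<t$, so $o\in\underline{A_t}$. By construction, there is a path in $A_t$ from $o$ to each $x\in S_t$. Suppose there were no path in $A_t$ from $x$ back to $o$. Then the walk from $x$ would almost surely leave $S_t$ before visiting $o$. The strong Markov property and~\eqref{eqn:out} would give $h(x)=E_{x,\omega}[h(X_{T_{S_t}})]\geq t$, contradicting $x\in S_t$.

\emph{Integration over $t$.} An edge $e\in\partial_EA_t$ goes from $S_t$ to its complement. By~\eqref{eqn:out} and~\eqref{eqn:in}, the level $t$ then belongs to the interval $I_e=\big(\omega_eh(\hd),\,h(\hd)\big]$. Since $A_t$ is a trap at $o$,
$$\beta\leq\beta_{A_t}\leq\sum_{e\in E}\alpha_e\,\mathbf 1_{I_e}(t)\qquad\text{for all }t\in(p,1).$$
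If $h(\hd)>0$ then $\int_{I_e}dt/t=\ln(1/\omega_e)$, and otherwise $I_e$ is empty. Integrating against $dt/t$ on $(p,1)$ therefore gives
$$\beta\ln\frac1p\leq\sum_{e\in E}\alpha_e\ln\frac1{\omega_e},$$
which is~\eqref{eqn:upper}.
\end{proof}

Now let $0<s<\beta$. Raise~\eqref{eqn:upper} to the power $s/\beta<1$ and use the moment formula at each vertex:
\begin{equation}\label{eqn:moment}
\bE[G^\omega(o,o)^s]\leq\bE\Big[\prod_{e\in E}\omega_e^{-s\alpha_e/\beta}\Big]=\frac{Z\big((1-s/\beta)\,\vec\alpha\big)}{Z(\vec\alpha)}<\infty.
\end{equation}
This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Remark:} The two-sided tail estimate of~\cite{Tournier} is also recovered, with an explicit power of the logarithm: there are $c,C>0$ such that, for all $t\geq3$,
$$\frac{c}{t^{\beta}}\leq\bP(G^\omega(o,o)\geq t)\leq C\,\frac{(\ln t)^{|E|-|V|}}{t^{\beta}}.$$
The first inequality follows from~\eqref{eqn:lower} and~\eqref{eqn:tail}, for a trap with $\beta_A=\beta$. For the second, $\Gamma(u)\sim1/u$ as $u\to0$, so $Z(\lambda\vec\alpha)=O(\lambda^{|V|-|E|})$ for $\lambda\in(0,1]$. Apply Markov's inequality and~\eqref{eqn:moment} with $s=\beta(1-1/\ln t)$, for which $t^{-s}=\exp(\beta)\,t^{-\beta}$.

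\subsection*{Proof of the corollary}

Theorem~\ref{thm:main}, applied at each vertex, shows that (iii) implies (ii). Next, (ii) implies (i) because
$$E_{x,\omega}[T_V]=\sum_{y\in V}G^\omega(x,y)\leq\sum_{y\in V}G^\omega(y,y),$$
and (i) clearly implies (iv).

Suppose finally that (iii) fails for some set $A$, and let $x\in V$. Choose a shortest path $\pi$, possibly empty, from $x$ to $\underline A$, and call its last vertex $o$. Then $A$ is a trap at $o$, and~\eqref{eqn:lower} gives
$$E_{x,\omega}[T_V]\geq G^\omega(x,o)\geq\Big(\prod_{e\in\pi}\omega_e\Big)L_A(\omega).$$
The product over $\pi$ depends only on the environment at vertices outside $\underline A$, and $L_A$ only on the environment at vertices of $\underline A$. These two factors are thus independent. The first is positive, and $\bE[L_A^s]=\infty$ by~\eqref{eqn:tail}. Hence $\bE[E_{x,\omega}[T_V]^s]=\infty$ for every $x\in V$, and (iv) fails.\qed

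\subsection*{Concluding remarks}

Inequality~\eqref{eqn:upper} holds for every environment and every choice of positive weights, so it is not tied to the Dirichlet case. Take any law on environments, with or without independence between vertices, and any weights with $\beta<\infty$. If $\prod_e\omega_e^{-\alpha_e}$ is integrable, then so is $G^\omega(o,o)^\beta$. Joint negative moments of this form appear in the ellipticity condition used in~\cite{BRS} for i.i.d.\ environments on $\Z^d$.

\end{document}
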